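\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Td}{T_{\mathrm{d}}}
\newcommand{\Tc}{T_{\mathrm{c}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{The order of the norm of the twisted paraproduct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the norm of the dyadic twisted paraproduct on $\mathrm{L}^p\times\mathrm{L}^q$ is comparable to $p'q'+\sqrt{pp'qq'}$, with absolute constants, for all $1<p,q<\infty$. For twisted singular integrals we obtain the optimal growth $p+q$ when $p,q\geq2$. In both cases bounded inputs give an exponentially integrable output.
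\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\mathbb{E}_k$ be the averaging operator over dyadic intervals of length $2^{-k}$ and let $\Delta_k:=\mathbb{E}_{k+1}-\mathbb{E}_k$. A superscript $(1)$ or $(2)$ specifies the variable in which an operator acts on a function on $\mathbb{R}^2$. The \emph{dyadic twisted paraproduct} is
$$ \Td(F,G):=\sum_{k\in\mathbb{Z}}(\mathbb{E}_k^{(1)}F)(\Delta_k^{(2)}G). $$
For a function $\theta$ on $\mathbb{R}$ put $\theta_k(t):=2^k\theta(2^kt)$ and $\mathrm{P}_\theta f:=f*\theta$. Suppose that $\theta=\varphi$ and $\theta=\psi$ are $\mathrm{C}^1$ functions with
\begin{equation}\label{eqdecay}
|\theta(t)|+|\theta'(t)|\lesssim(1+|t|)^{-3},
\end{equation}
that $\hat\psi$ is supported in $\{\frac12\leq|\xi|\leq2\}$, and that $|c_k|\leq1$. The \emph{continuous twisted paraproduct} is
$$ \Tc(F,G):=\sum_{k\in\mathbb{Z}}c_k\,(\mathrm{P}_{\varphi_k}^{(1)}F)(\mathrm{P}_{\psi_k}^{(2)}G). $$
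It is a building block of the singular integral
$$ T_K(F,G)(x,y):=\mathrm{p.v.}\int_{\mathbb{R}^2}F(x-s,y)\,G(x,y-t)\,K(s,t)\,ds\,dt, $$
where $|\partial^\alpha\hat K(\xi,\eta)|\lesssim|(\xi,\eta)|^{-|\alpha|}$ for $|\alpha|\leq10$.

Throughout the paper $\frac1r=\frac1p+\frac1q$ and $p'=\frac p{p-1}$. The constants implicit in $\lesssim$ and $\sim$, and those denoted by $c$ and $C$, \emph{never depend on the exponents}. Let $A(p,q)$ be the norm of $\Td\colon\mathrm{L}^p\times\mathrm{L}^q\to\mathrm{L}^r$.

Kova\v{c} \cite{K} proved that these operators are bounded when $1<p,q<\infty$ and $r<2$, and that even the weak-type estimates fail when $p=\infty$ or $q=\infty$. Our main result gives the size of $A(p,q)$ on the whole open square of exponents, and a substitute for the missing $\mathrm{L}^\infty$ estimate.

\begin{theorem}\label{thmmain}
\begin{itemize}
\item[(a)] For all $1<p,q<\infty$,
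$$ A(p,q)\sim p'q'+\sqrt{pp'qq'}. $$
\item[(b)] For all $2\leq p,q<\infty$,
\begin{align*}
\|\Tc(F,G)\|_r&\lesssim(\sqrt{pq}+q)\,\|F\|_p\|G\|_q,\\
\|T_K(F,G)\|_r&\lesssim(p+q)\,\|F\|_p\|G\|_q.
\end{align*}
There is a kernel $K$ for which the norm of $T_K$ is $\sim p+q$ for all such $p,q$.
\item[(c)] If $T$ is any of $\Td,\Tc,T_K$ and $|F|,|G|\leq\one_E$ with $|E|<\infty$, then
$$ \int_{\mathbb{R}^2}\big(e^{c|T(F,G)|}-1\big)\leq|E|. $$
\end{itemize}
\end{theorem}

Part (c) follows from the cases $p=q=2,4,6,\ldots$ of (a) and (b) by expanding the exponential. The main step towards (a) and (b) is an inequality of Burkholder--Davis--Gundy type. Write $Mf:=\sup_k|\mathbb{E}_kf|$ and $Sf:=(\sum_k|\Delta_kf|^2)^{1/2}$.

\begin{theorem}\label{thmbdg}
For all $0<p,q<\infty$ and all real dyadic step functions $F,G$,
$$ \|\Td(F,G)\|_r\lesssim8^{1/r}(1+p+q)^{1/2}\,\|M^{(1)}F\|_p\,\|S^{(2)}G\|_q. $$
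\end{theorem}

Sections \ref{secsignals} and \ref{seclocal} prove a subgaussian estimate on a single square, and Section \ref{secglobal} deduces Theorem \ref{thmbdg} from it. Section \ref{seccorner} treats the case of one large exponent and one exponent near $1$, which needs a separate argument. The continuous operators are handled in Section \ref{seccont} and the lower bounds in Section \ref{secexamples}.

\medskip
\noindent\textbf{Two symmetries.}
We use two observations from \cite{K}. First, a dyadic dilation of the first variable turns $\Td$ into $\sum_k(\mathbb{E}_k^{(1)}F)(\Delta_{k+d}^{(2)}G)$, so these operators obey the same estimates for every $d\in\mathbb{Z}$. Second, summation by parts gives $\Td(F,G)=FG-\sum_k(\Delta_k^{(1)}F)(\mathbb{E}_{k+1}^{(2)}G)$. Testing on a single Haar function shows that $A(p,q)\geq1$, and therefore
\begin{equation}\label{eqsym}
A(p,q)\sim A(q,p).
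\end{equation}

\medskip
\noindent\textbf{Background and method.}
The operator $T_K$ is the case of the two-dimensional bilinear Hilbert transform that Demeter and Thiele \cite{DT} left open. The proof in \cite{K} alternates a telescoping identity with the Cauchy--Schwarz inequality, and then lowers the exponents by the fiber-wise Calder\'on--Zygmund decomposition of Bernicot \cite{B}. Kova\v{c} and \v{S}kreb \cite{KS} studied versions for more general pairs of filtrations. The range $r\geq2$ is listed as open by Lin and Slav\'ikov\'a \cite{LS}. Very recently Li, Liu, Wang, and Wu \cite{LLWW}, building on \cite{O}, bounded the triangular Hilbert transform for all $1<p,q,r<\infty$. By the method of rotations this covers $T_K$ for odd homogeneous $K$. For $p=q\geq4$ they bound the norm of the maximally truncated triangular transform by $Cp^5$. That operator is more singular than ours, and we make no claim about it.

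Our approach is based on entropy. If $\mathbb{E}_k^{(1)}F$ depended only on the first $k$ binary digits of $y$, then $\Td$ would be a martingale transform and the subgaussian estimate would be classical. We enlarge the filtration by auxiliary \emph{signals}, just enough to make the relevant processes nearly adapted, and we keep account of the information that the signals carry. One kind of signal consists of weak noisy observations. This idea comes from the pinning lemma of Montanari \cite{Mo} and Raghavendra and Tan \cite{RT} and from Eldan's decomposition \cite{El}, and its use along a filtration is modeled on Cuculescu's construction \cite{Cu}. The other kind reports the jumps of a process with a controlled delay. The decomposition of a martingale by the size of its jumps is familiar from proofs of L\'epingle's inequality \cite{Le}.

\section{Notation and classical tools}\label{secnotation}

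Outside the discussion of $\Tc$ and $T_K$, functions on $\mathbb{R}^2$ are real \emph{dyadic step functions}, i.e.\ finite linear combinations of indicators of dyadic squares. By density, and by splitting into real and imaginary parts, this suffices for Theorem \ref{thmmain}(a).

For a collection $\cT$ of dyadic squares let $T_\cT$ be the operator obtained from $\Td$ by restricting its $k$-th term to the squares of side $2^{-k}$ in $\cT$. Squares below the resolution of the functions contribute nothing and are discarded. A \emph{tree} is a finite collection with a largest square, the \emph{root}, which contains every dyadic square lying between one of its members and the root. Its \emph{leaves} are the squares outside the tree whose parents are in the tree. They partition the root.

We use Doob's inequality $\|Mf\|_p\leq p'\|f\|_p$ and the dyadic square function inequalities
\begin{equation}\label{eqsquare}
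\|Sf\|_p\lesssim p'\sqrt p\,\|f\|_p\quad(p>1),\qquad\|f\|_p\lesssim\sqrt p\,\|Sf\|_p\quad(p\geq2);
\end{equation}
see \cite{Bu,W} for the first and \cite{Da,CWW} for the second. We also use Garsia's lemma \cite{Ga}. For numbers $a_I\geq0$ indexed by dyadic intervals, or by dyadic squares, and for $s\geq1$, it gives
\begin{equation}\label{eqgarsia}
\Big\|\sum_Ia_I\one_I\Big\|_s\leq s\,\Big\|\sup_{I_0}\frac{\one_{I_0}}{|I_0|}\sum_{I\subseteq I_0}a_I|I|\Big\|_s.
\end{equation}

After rescaling, step functions on a dyadic square are functions of finitely many Rademacher functions of each coordinate. In local arguments we therefore work on
$$ \Omega:=\{\pm1\}^N\times\{\pm1\}^N, $$
with points $(x,y)=((x_k)_{0\leq k<N},(y_k)_{0\leq k<N})$ and uniform probability measure $\U$. Writing $x_{<k}:=(x_0,\ldots,x_{k-1})$, we have
\begin{equation}\label{eqfg}
\Delta_k^{(1)}F=f_k(x_{<k},y)\,x_k,\qquad\Delta_k^{(2)}G=g_k(x,y_{<k})\,y_k.
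\end{equation}

We denote Shannon entropy, mutual information, and relative entropy by $\Ent$, $\cI$, and $D$, and use their chain rules freely \cite{CT}. Let $\PP$ be an arbitrary probability measure on $\Omega$, let $\E$ be its expectation, and put
$$ n:=1+D(\PP\|\U),\qquad\|h\|:=\Big(\E\sum_{k<N}h_k^2\Big)^{1/2} $$
for a process $h=(h_k)$. Conditional expectations are set to zero on null atoms. The Gibbs inequality states that for any probability measure $\mathbf{V}$,
\begin{equation}\label{eqgibbs}
\E\xi\leq D(\PP\|\mathbf{V})+\log\int e^\xi\,d\mathbf{V}.
\end{equation}
The relative entropy of a random sign with mean $a$ with respect to one with mean $b$ is at least $\frac12(a-b)^2$ (Pinsker's inequality), and it is at most $a^2$ if $b=0$. Finally,
\begin{equation}\label{eqtest}
|\E\xi|\lesssim\sqrt n\ \text{ for every }\PP\quad\Longrightarrow\quad\|\xi\|_{\mathrm{L}^s(\U)}\lesssim\sqrt s\ \text{ for every }s\geq1.
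\end{equation}
Indeed, choosing $\PP$ uniform on $\{\pm\xi>t\}$ gives $\U(\pm\xi>t)\leq e^{1-ct^2}$.

\section{Signals and their cost}\label{secsignals}

Fix $\PP$. A \emph{signal} is a sequence $z=(z_k)_{0\leq k\leq N}$ of finitely valued random variables, on an extension of $(\Omega,\PP)$, whose conditional law given $(x,y)$ has the form $\prod_k\pi_k(z_k\mid x_{<k},y,z_{<k})$. It determines three filtrations,
$$ \cF_k:=\sigma(x_{<k},y,z_{\leq k}),\quad\cG_k:=\sigma(x,y_{<k},z_{\leq k}),\quad\cH_k:=\sigma(x_{<k},y_{<k},z_{\leq k}). $$
They represent the knowledge of the sender, the knowledge of the receiver, and their common knowledge. By the form of the kernels $\pi_k$,
\begin{equation}\label{eqsender}
\E[\xi\mid\cF_k]=\E[\xi\mid x_{<k},y]\quad\text{for every function }\xi\text{ on }\Omega.
\end{equation}
The \emph{cost} of the signal is
$$ \cost(z):=\sum_k\cI(z_k;y\mid x,y_{<k},z_{<k})=\min_\kappa\,\E\sum_k\log\frac{\pi_k}{\kappa_k}, $$
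where the minimum is over all probability kernels $\kappa_k(z_k\mid x,y_{<k},z_{<k})$. Different signals are always taken conditionally independent given $(x,y)$. A pair of signals is then a signal, and by the second formula its cost is at most the sum of the two costs. For minimizing kernels define the probability measure $\U^z:=\U\cdot\prod_k\kappa_k$ on triples $(x,y,z)$. Then
\begin{equation}\label{eqref1}
D(\PP\|\U^z)\leq n+\cost(z).
\end{equation}
We also introduce the \emph{drifts}
$$ \alpha_k:=\E[x_k\mid\cF_k],\qquad\beta_k:=\E[y_k\mid\cH_k],\qquad\gamma_k:=\E[y_k\mid\cG_k]. $$

The first assertion below is the standard fact that communication does not increase conditional mutual information; see \cite{AC}. It is important that the bound for $\gamma-\beta$ does not involve the cost.

\begin{lemma}[Drift estimates]\label{lemdrift}
For every signal,
\begin{equation}\label{eqleak}
\sum_{k<N}\cI(x;z_k\mid x_{<k},y_{<k},z_{<k})+\sum_{k<N}\cI(x;y_k\mid\cH_k)\leq n,
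\end{equation}
and
$$ \|\alpha\|^2\leq2n,\qquad\|\gamma-\beta\|^2\leq2n,\qquad\|\beta\|^2\leq\|\gamma\|^2\leq2(n+\cost(z)). $$
\end{lemma}

\begin{proof}
Let $\cI_k:=\cI(x;y\mid x_{<k},y_{<k},z_{<k})$. Since $z_k$ is independent of $x$ given $(x_{<k},y,z_{<k})$, we may replace $y$ by $(z_k,y)$ in $\cI_k$. The chain rule gives
$$ \cI_k=\cI(x;z_k\mid x_{<k},y_{<k},z_{<k})+\cI(x;y_k\mid\cH_k)+\cI(x_k;y\mid\cH_k,y_k)+\cI_{k+1}. $$
As $\U$ is a product measure, $\cI_0\leq D(\PP\|\U)$. This proves \eqref{eqleak}, and Pinsker's inequality then bounds $\gamma-\beta$. For $\alpha$, expand $D(\PP\|\U)$ by the chain rule in the order $y,x_0,x_1,\ldots$, and use \eqref{eqsender} and Pinsker's inequality. For $\gamma$, expand \eqref{eqref1} in the order $x,z_0,y_0,z_1,y_1,\ldots$, noting that under $\U^z$ the sign $y_k$ is uniform given $\cG_k$. Lastly, $\beta_k=\E[\gamma_k\mid\cH_k]$.
\end{proof}

\begin{lemma}[Compression]\label{lemcompress}
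Let $g_k=g_k(x,y_{<k})$, $\|g\|>0$, and $w_k:=\E[g_k\mid x_{<k},y]$. For every $0<\lambda\leq1$ there is a signal of cost at most $2n/\lambda$ for which $\hat w_k:=\E[w_k\mid\cH_k]$ satisfies $\|w-\hat w\|^2\leq2\lambda\|g\|^2$.
\end{lemma}

\begin{proof}
Put $\theta:=(2\max|g_k|)^{-1}$, the maximum being over $k$ and $\Omega$, and let $m$ be a large integer. We take $z_N$ constant, and for $k<N$ we generate $z_k=(z_{k,1},\ldots,z_{k,m})$ one coordinate at a time. Given $k$ and $j$, set
$$ \cK:=\sigma(x_{<k},y_{<k},z_{<k},z_{k,1},\ldots,z_{k,j-1}),\quad\xi:=w_k-\E[w_k\mid\cK],\quad v:=\E[\xi^2\mid\cK]. $$
Call an atom of $\cK$ \emph{active} if $v>\lambda\,\E[g_k^2\mid\cK]$ on it. On active atoms let $z_{k,j}$ be a random sign whose mean, given $(x,y)$ and $\cK$, is $\theta\xi$. Elsewhere let $z_{k,j}=0$. This defines a signal. Put $e_{k,j}:=\E[v\one_{\mathrm{active}}]$.

On an active atom $z_{k,j}$ is uniformly distributed, so
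$$ \cI(z_{k,j};y\mid x,\cK)\leq\cI(z_{k,j};x,y\mid\cK)\leq\theta^2e_{k,j}. $$
On the other hand, $v=\E[\xi g_k\mid\cK]$ by \eqref{eqsender}, and $g_k$ is determined by $x$ and $\cK$. On an active atom the Cauchy--Schwarz inequality therefore gives
$$ \E\big[\,\E[\xi\mid x,\cK]^2\bigm|\cK\big]\geq v^2/\E[g_k^2\mid\cK]\geq\lambda v. $$
By Pinsker's inequality, $\cI(x;z_{k,j}\mid\cK)\geq\frac12\lambda\theta^2e_{k,j}$. Summing and using \eqref{eqleak}, we get
$$ \cost(z)\leq\theta^2\sum_{k,j}e_{k,j}\leq2n/\lambda. $$
For each $j$ we have $\E(w_k-\hat w_k)^2\leq\E v\leq\lambda\,\E g_k^2+e_{k,j}$. Averaging in $j$ and summing in $k$ gives $\|w-\hat w\|^2\leq\lambda\|g\|^2+2n/(\lambda\theta^2m)$, which suffices for large $m$.
\end{proof}

Announcing the exact time of a jump can cost about $\log N$, which we cannot afford. The next signal reports jumps late, but so that the delays seldom contain a time selected by the receiver.

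\begin{lemma}[Delayed reports]\label{lemtrack}
Let $u_k=u_k(x_{<k},y)$, $0\leq k\leq N$, take values in a fixed set of seven elements, with $u_0=0$. Call $t$ a \emph{jump} if $u_t\neq u_{t-1}$, and let $J$ be the number of jumps. For every $0<\varepsilon\leq1$ there is a signal $\zeta$, determined by $(x,y)$, with the following properties.
\begin{itemize}
\item[(i)] Each $\zeta_k$ is either blank or a \emph{report}, and a report contains the value $u_k$. For every jump $t$ there is a report at some time $\geq t$. We denote the first such time by $t^*$.
\item[(ii)] $\cost(\zeta)\lesssim n+\log(2/\varepsilon)\,\E J$.
\item[(iii)] Let $z$ be any signal, and let $\cM$ be a random set of times such that the event $k\in\cM$ is determined by $(x,y_{<k},z_{\leq k})$. Then the number $B$ of jumps $t$ with $[t,t^*)\cap\cM\neq\emptyset$ satisfies
$$ \E B\leq n+\cost(z)+\varepsilon\,\E(1+J+\#\cM). $$
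\end{itemize}
\end{lemma}

\begin{proof}
\emph{Construction.} Fix $x$, and put $\eta_j:=\varepsilon^2e^{-3j}$ for $j\geq1$. We proceed in cycles. A cycle starts from a time $\sigma$ and a \emph{cell} $Z$, which is a set of values of $y$. Initially $\sigma=0$ and $Z=\{\pm1\}^N$.

Let $\nu$ be the uniform probability measure on $Z$, and let $t_j(y)$ be the $j$-th jump after $\sigma$, or $\infty$ if there is none. For each $j$ we build a set $\Gamma_j(y)\subseteq(\sigma,N]$ from left to right. If $l$ is the last point of $\Gamma_j\cup\{\sigma\}$ before $k$, we put $k$ into $\Gamma_j$ when $k=N$ or
\begin{equation}\label{eqgrid}
\nu(l<t_j\leq k\mid y_{<k})+\sum_{l<t\leq k}\nu(t_j=t\mid y_{<t})>\eta_j.
\end{equation}
Given $Z$, the event $k\in\Gamma_j$ is determined by $(x_{<k},y_{<k})$. Summed over $k\in\Gamma_j$, each of the two terms in \eqref{eqgrid} has $\nu$-mean at most $1$. Hence
\begin{equation}\label{eqgridsize}
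\textstyle\int\#\Gamma_j\,d\nu\leq3/\eta_j.
\end{equation}

If $t_1=\infty$, there are no further reports. Otherwise the next report occurs at the first time $\sigma'$ such that $\sigma'\in\Gamma_j$ and $t_j\leq\sigma'$ for some $j$. It is $\zeta_{\sigma'}:=(u_{\sigma'},\ell)$, where $\ell$ is the number of jumps in the open interval $(\sigma,\sigma')$. The next cycle starts from $\sigma'$, and the \emph{new cells} are the level sets of $(\sigma',y_{<\sigma'},\zeta_{\sigma'})$ in $Z\cap\{t_1<\infty\}$. By induction a cell is determined by $(x_{<\sigma},y_{<\sigma},\zeta_{\leq\sigma})$, and $\zeta_k$ depends only on $(x_{<k},y)$. So $\zeta$ is a signal satisfying (i).

Each $y$ passes through at most $J+1$ cycles. Suppose that to each cycle we attach a function $W\geq0$ on $Z$ that is constant on every new cell, equals $1$ on $\{t_1=\infty\}$, and satisfies $\int W\,d\nu\leq e^a$ for a fixed $a\geq0$. Successive conditioning then gives
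\begin{equation}\label{eqproduct}
\int e^{-a(J+1)}\prod_{\text{cycles}}W\,d\U\leq1.
\end{equation}

\emph{Proof of} (ii). For each report record $(u_{\sigma'},\ell,j,i)$, where $j\leq\ell+1$ is the least index that triggered it and $\sigma'$ is the $i$-th point of $\Gamma_j$. Let $\omega$ be the list of these records. Then $\zeta_k$ is a function of $(x,y_{<k},\omega)$, so
$$ \cost(\zeta)=\sum_k\Ent(\zeta_k\mid x,y_{<k},\zeta_{<k})=\sum_k\cI(\zeta_k;\omega\mid x,y_{<k},\zeta_{<k})\leq\Ent(\omega). $$
The list has a prefix-free encoding of length $\lesssim1+\sum_{\text{reports}}(1+\ell+\log i)$, and the expected length bounds the entropy. On the new cells take
$$ W:=1+\sum_{j\geq1}2^{-j}\eta_j\,\#\big(\Gamma_j\cap(\sigma,\sigma']\big). $$
Then $\int W\,d\nu\leq4$ by \eqref{eqgridsize}, so \eqref{eqproduct} and \eqref{eqgibbs} give $\E\sum\log W\lesssim n+\E J$. Moreover $\log i\leq\log W+4(\ell+1)+2\log(1/\varepsilon)$ and $\sum_{\text{reports}}(\ell+1)\leq2J$. This proves (ii).

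\emph{Proof of} (iii). Under $\U^z$ the variables $z_k$ can be realized as functions of $(x,y_{<k})$ and of random seeds independent of $(x,y)$. Fix $x$ and the seeds. In a given cycle, the successive points $\tau_1<\tau_2<\cdots$ of $\cM$ after $\sigma$ are then stopping times for the filtration generated by $y_{<k}$.

Let $O_{i,j}$ be the event that $\tau_i$ and $t_j$ are finite and that $\Gamma_j$ misses the closed interval between them. We claim that
$$ \nu(O_{i,j})\leq2\eta_j. $$
For the part where $t_j\leq\tau_i$, condition on $\tau_i=k$ and on $y_{<k}$. Since $k\notin\Gamma_j$, the first term of \eqref{eqgrid} is at most $\eta_j$, and it bounds the conditional probability. The part where $t_j>\tau_i$ has measure
$$ \int\sum_{t>\tau_i}\one_{\{\Gamma_j\cap[\tau_i,t]=\emptyset\}}\,\nu(t_j=t\mid y_{<t})\,d\nu, $$
and here the integrand is at most $\eta_j$, by the second term of \eqref{eqgrid}. The claim follows.

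Let $m:=\#(\cM\cap(\sigma,\sigma'))$. Let $b$ be the largest $j\leq\ell$ for which $\Gamma_j\cap[\tau_m,\sigma')=\emptyset$, with $b:=0$ if $m=0$ or if there is no such $j$. Both $m$ and $b$ are constant on every new cell. By the definition of $\sigma'$ we have $\Gamma_j\cap[t_j,\sigma')=\emptyset$ for every $j$. This has two consequences. First, if $[t_j,\sigma')$ meets $\cM$ then $j\leq b$, so the cycle contributes at most $b$ to $B$. Second, if $b\geq1$ then $O_{m,b}$ occurs. Thus the choice $W:=e^{b-\varepsilon m}$ on the new cells satisfies
$$ \int W\,d\nu\leq1+\sum_{i,j\geq1}2\eta_je^{j-\varepsilon i}\leq1+\varepsilon\leq e^\varepsilon. $$
By \eqref{eqproduct}, $\int\exp\big(B-\varepsilon(1+J+\#\cM)\big)\,d\U^z\leq1$. Now apply \eqref{eqgibbs} and \eqref{eqref1}.
\end{proof}

\section{Proving the estimate on a single square}\label{seclocal}

We need one more elementary construction. Let $(\mathcal{A}_k)$ be a filtration, let $h_k$ be $\mathcal{A}_k$-measurable, and let $\epsilon_k$ be an $\mathcal{A}_{k+1}$-measurable sign with drift $\delta_k:=\E[\epsilon_k\mid\mathcal{A}_k]$. Put $Y_k:=\sum_{l<k}h_l\epsilon_l$. For $\mu>0$ define the \emph{staircase} $Y^\mu$ as follows. Start from $Y_0^\mu:=0$, and call $k<N$ a \emph{mark} if
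$$ \rho_k:=|Y_k-Y_k^\mu|+|h_k|>\mu. $$
At a mark let $Y_{k+1}^\mu$ be the point of $\mu\mathbb{Z}$ nearest to $Y_{k+1}$, breaking ties upwards. Otherwise let $Y_{k+1}^\mu:=Y_k^\mu$. Then $|Y_k-Y_k^\mu|\leq\mu$ for all $k$.

\begin{lemma}[Staircase estimate]\label{lemstair}
$$ \mu\,\E\#\{\text{marks}\}+\E\sum_k|Y_{k+1}^\mu-Y_k^\mu|\lesssim\mu^{-1}\|h\|^2+\|h\|\|\delta\|. $$
\end{lemma}

\begin{proof}
The left side is at most $3\,\E\sum_{\text{marks}}\rho_k$. For a mark $k$, let $l-1$ be the preceding mark, with $l=0$ if there is none. Then $|Y_l-Y_k^\mu|\leq\mu/2<\rho_k/2$, so $\rho_k\leq2(a+b)$, where
$$ a:=|h_k|+\Big|\sum_{l\leq j<k}h_j(\epsilon_j-\delta_j)\Big|,\qquad b:=\sum_{l\leq j<k}|h_j\delta_j|. $$
Either $\rho_k\leq4b$, or $\rho_k\leq\rho_k^2/\mu\leq16a^2/\mu$. Summing over the marks, we have $\E\sum a^2\leq4\|h\|^2$ by optional stopping, and $\E\sum b\leq\|h\|\|\delta\|$.
\end{proof}

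\begin{proposition}[Entropy estimate]\label{propentropy}
Let $f_k=f_k(x_{<k},y)$ and $g_k=g_k(x,y_{<k})$. Suppose that $X_k:=\sum_{l<k}f_lx_l$ satisfies $|X_k|\leq1$ on $\Omega$ for all $k\leq N$. Then for every $\PP$,
$$ \Big|\E\sum_{k<N}X_kg_ky_k\Big|\lesssim\sqrt n\,\|g\|. $$
\end{proposition}

\begin{proof}
Normalize $\|g\|^2=n$ and write $\Lambda(a,b):=\E\sum_{k<N}a_kb_ky_k$. We must show that $|\Lambda(X,g)|\lesssim n$. From
$$ \|f\|^2=\E X_N^2-2\,\E\sum_kX_kf_k\alpha_k\leq1+2\|f\|\|\alpha\| $$
and Lemma \ref{lemdrift} we get $\|f\|^2\lesssim n$. For $\lambda=1,\frac12,\frac14,\ldots$ let $X^\lambda$ be the staircase of $X$, and let $R^\lambda:=X-X^\lambda$. By Lemma \ref{lemstair},
\begin{equation}\label{eqXstair}
\E\sum_k|X_{k+1}^\lambda-X_k^\lambda|\lesssim n/\lambda,\qquad\E\#\{\text{marks of }X^\lambda\}\lesssim n/\lambda^2.
\end{equation}
The hypothesis implies $|X_k|+|f_k|\leq1$, so $X^1=0$ and $R^1=X$.

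Let $z^\lambda$ be the signal from Lemma \ref{lemcompress} and let $w^\lambda$ be the corresponding process $\hat w$. For $\lambda=1$ we interpret $w^{2\lambda}$ as $0$. Put
$$ u:=R^\lambda-R^{\lambda/2}=X^{\lambda/2}-X^\lambda,\qquad h:=g-w^\lambda. $$
Then $\|h\|\leq2\sqrt n$, and $u$ takes values in $\frac\lambda2\{-3,\ldots,3\}$. By \eqref{eqXstair} its number of jumps satisfies $\E J\lesssim n/\lambda^2$. Let $\zeta$ be the signal from Lemma \ref{lemtrack} with $\varepsilon=\lambda^2$. Let $\bar u_k$ be the value in the last report at a time $\leq k$, or $0$ if there is none. We have
\begin{align*}
&\Lambda(R^\lambda,g-w^{2\lambda})-\Lambda(R^{\lambda/2},g-w^\lambda)\\
&\qquad=\Lambda(R^\lambda,w^\lambda-w^{2\lambda})+\Lambda(\bar u,h)+\Lambda(u-\bar u,h).
\end{align*}
Since $|R^\lambda_k|\leq\lambda$ and $N$ is finite, the left sides sum over $\lambda$ to $\Lambda(X,g)$. It is therefore enough to bound each of the three terms on the right by $Cn\sqrt{\lambda\log(2/\lambda)}$.

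\smallskip
\emph{The first term.} Use the signal $(z^\lambda,z^{2\lambda})$, omitting its second component if $\lambda=1$. Its cost is $\lesssim n/\lambda$. Abbreviate $R:=R^\lambda$, and put
$$ \hat R_k:=\E[R_k\mid\cH_k],\qquad d_k:=\E[R_k\mid\cH_{k+1}]-\hat R_k. $$
We can write $R_{k+1}-R_k=f_k(x_k-\alpha_k)+a_k$, where $\E\sum|a_k|\lesssim n/\lambda$ by \eqref{eqXstair}. Expanding the square of $\hat R_{k+1}=\hat R_k+d_k+\E[R_{k+1}-R_k\mid\cH_{k+1}]$ gives
$$ \E\hat R_{k+1}^2\geq\E\hat R_k^2+\E d_k^2+2\,\E\big[(\hat R_k+d_k)(f_k(x_k-\alpha_k)+a_k)\big]. $$
Here $\hat R_k$ is orthogonal to $f_k(x_k-\alpha_k)$, because $\cH_k\subseteq\cF_k$. Also $|\hat R_k+d_k|\leq\lambda$. Summation in $k$ yields
$$ \|d\|^2\leq\lambda^2+2\|d\|\|f\|+2\lambda\,\E\sum_k|a_k|, $$
so $\|d\|^2\lesssim n$. Now $\E[R_ky_k\mid\cH_k]=\hat R_k\beta_k+\E[d_ky_k\mid\cH_k]$, and $w_k^\lambda-w_k^{2\lambda}$ is $\cH_k$-measurable. By Lemmas \ref{lemdrift} and \ref{lemcompress},
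$$ |\Lambda(R,w^\lambda-w^{2\lambda})|\leq\big(\lambda\|\beta\|+\|d\|\big)\,\|w^\lambda-w^{2\lambda}\|\lesssim n\lambda^{1/2}. $$

\smallskip
\emph{The second term.} Use the signal $(z^\lambda,\zeta)$, whose cost is $\lesssim n\lambda^{-2}\log(2/\lambda)$. The product $\bar u_kh_k$ is $\cG_k$-measurable, while $\bar u_k$, $w_k^\lambda$, and $\beta_k$ are $\cF_k$-measurable. By \eqref{eqsender},
$$ \Lambda(\bar u,h)=\E\sum_k\bar u_kh_k(\gamma_k-\beta_k)+\E\sum_k\bar u_k(w_k-w_k^\lambda)\beta_k. $$
The same two lemmas give
$$ |\Lambda(\bar u,h)|\lesssim\lambda\|h\|\|\gamma-\beta\|+\lambda\|w-w^\lambda\|\|\beta\|\lesssim n\sqrt{\lambda\log(2/\lambda)}. $$

\smallskip
\emph{The third term.} Use the signal $z^\lambda$ alone. Then $h$ is adapted to $(\cG_k)$ and $\|\gamma\|^2\lesssim n/\lambda$. Put $Y_k:=\sum_{l<k}h_ly_l$. Let $Y'$ and $Y''$ be its staircases with $\mu=\lambda^{1/2}$ and $\mu=\lambda^{3/2}$, and let $\cM$ be the union of their sets of marks. By Lemma \ref{lemstair},
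$$ \E\sum_k|Y'_{k+1}-Y'_k|\lesssim n\lambda^{-1/2},\qquad\E\#\cM\lesssim n\lambda^{-3}. $$
Lemma \ref{lemtrack}(iii) now gives $\E B\lesssim n/\lambda$. Put $V:=Y-Y'$. Since $u_k-\bar u_k$ is the sum of $u_t-u_{t-1}$ over the jumps $t$ with $t\leq k<t^*$,
$$ \sum_k(u_k-\bar u_k)h_ky_k=\sum_k(u_k-\bar u_k)(Y'_{k+1}-Y'_k)+\sum_{\text{jumps }t}(u_t-u_{t-1})(V_{t^*}-V_t). $$
We always have $|V_{t^*}-V_t|\leq2\lambda^{1/2}$. If $[t,t^*)$ misses $\cM$, then both staircases are constant on $[t,t^*]$, and so $|V_{t^*}-V_t|\leq2\lambda^{3/2}$. Consequently
$$ |\Lambda(u-\bar u,h)|\lesssim\lambda\cdot n\lambda^{-1/2}+\lambda^{3/2}\,\E B+\lambda^{5/2}\,\E J\lesssim n\lambda^{1/2}, $$
which completes the proof.
\end{proof}

\section{Summing over trees and level sets}\label{secglobal}

Suppose that $M^{(1)}F\leq1$ and $S^{(2)}G\leq1$. If $\cT$ is a tree with root $Q$, then
\begin{equation}\label{eqtree}
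\|T_\cT(F,G)\|_s\lesssim\sqrt s\,|Q|^{1/s},\qquad s\geq2.
\end{equation}
To see this, rescale $Q$ to the unit square and use \eqref{eqfg}. Restriction to $\cT$ multiplies $g_k$ by an indicator that depends only on $(x_{<k},y_{<k})$, so we still have $\sum g_k^2\leq1$. Write $\mathbb{E}_k^{(1)}F=\mathbb{E}_0^{(1)}F+X_k$. The first summand contributes at most $|\sum g_ky_k|$, which is controlled by \eqref{eqsquare}. For the second apply Proposition \ref{propentropy} to $X/2$, followed by \eqref{eqtest}.

\begin{lemma}\label{lemrestricted}
Let $E$ be a finite union of dyadic squares. If $M^{(1)}F\leq\one_E$ and $S^{(2)}G\leq\one_E$, then $\|\Td(F,G)\|_s\lesssim\sqrt s\,|E|^{1/s}$ for all $s\geq2$.
\end{lemma}

\begin{proof}
For integers $d\geq0$ let
$$ \mathcal{P}_d:=\Big\{Q:\ 2^{-(d+1)s}<\sup_{Q'\supseteq Q}\frac{|E\cap Q'|}{|Q'|}\leq2^{-ds}\Big\}, $$
where all squares are dyadic. Then $\Td(F,G)=\sum_dT_{\mathcal{P}_d}(F,G)$. Each $\mathcal{P}_d$ is a union of trees whose roots are disjoint and have total area at most $2^{(d+1)s}|E|$. By \eqref{eqtree},
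$$ \|T_{\mathcal{P}_d}(F,G)\|_{4s}\lesssim\sqrt s\,2^{d/4}|E|^{1/(4s)}. $$

Let $I\times J$ be a leaf of one of these trees. The density of $E$ in it is at most $4\cdot2^{-ds}$. Only scales $2^{-k}>|I|$ contribute on this leaf. For those scales $\mathbb{E}_k^{(1)}F$ depends there only on $y$, and $\Delta_k^{(2)}G$ only on $x$. Both vanish outside $E$. Hence on the leaf $T_{\mathcal{P}_d}(F,G)$ is supported in a product set $I'\times J'$ with $I'\times J\subseteq E$ and $I\times J'\subseteq E$, and such a set has density at most $16\cdot2^{-2ds}$. The whole support of $T_{\mathcal{P}_d}(F,G)$ thus has area at most $16\cdot2^{(1-d)s}|E|$. H\"older's inequality gives
$$ \|T_{\mathcal{P}_d}(F,G)\|_s\lesssim\sqrt s\,2^{d/4}2^{-3d/4}|E|^{1/s}, $$
and we sum in $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbdg}]
Replacing $F,G$ by $F-\mathbb{E}_{-m}^{(1)}F$, $G-\mathbb{E}_{-m}^{(2)}G$ and using Fatou's lemma as $m\to\infty$, we may assume that only finitely many martingale differences are nonzero. The functions
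$$ \Phi_k:=\sup_{l\leq k}\big(|\mathbb{E}_l^{(1)}F|+|\Delta_l^{(1)}F|\big),\qquad\Psi_k:=\Big(\sum_{l\leq k}|\Delta_l^{(2)}G|^2\Big)^{1/2} $$
are constant on dyadic intervals of length $2^{-k}$ in the first and the second variable, respectively. They increase to $\Phi\leq3M^{(1)}F$ and $\Psi=S^{(2)}G$. Normalize $\|\Phi\|_p=\|\Psi\|_q=1$. Decompose $F=\sum_aF_a$ and $G=\sum_bG_b$, where
$$ F_a:=\sum_k\one_{\{2^a<\Phi_k\leq2^{a+1}\}}\Delta_k^{(1)}F,\qquad G_b:=\sum_k\one_{\{2^b<\Psi_k\leq2^{b+1}\}}\Delta_k^{(2)}G. $$
Then $M^{(1)}F_a\leq2^{a+2}\one_{\{\Phi>2^a\}}$ and $S^{(2)}G_b\leq2^{b+1}\one_{\{\Psi>2^b\}}$.

Let $s:=4(1+p+q)$. For $t>0$ put $\xi_a:=2^at^{-1/p}$, $\eta_b:=2^bt^{-1/q}$, and
$$ m(t):=\int_{\mathbb{R}^2}\Big(\min(1,\Phi^p/t)^2+\min(1,\Psi^q/t)^2\Big). $$
The set $\{\Phi^p>t\}\cup\{\Psi^q>t\}$ has area at most $m(t)$. Outside it, $\Td(F,G)$ equals $\sum_{\xi_a,\eta_b<1}\Td(F_a,G_b)$. For these indices $|\{\Phi>2^a\}|\leq\xi_a^{-2p}m(t)$ and $|\{\Psi>2^b\}|\leq\eta_b^{-2q}m(t)$. By Lemma \ref{lemrestricted}, the $\mathrm{L}^s$ norm of the last sum is
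$$ \lesssim\sqrt s\,t^{1/r}m(t)^{1/s}\sum_{\xi_a,\eta_b<1}\xi_a\eta_b\big(\xi_a^{-1/2}+\eta_b^{-1/2}\big)\lesssim\sqrt s\,t^{1/r}m(t)^{1/s}. $$
Chebyshev's inequality gives
\begin{equation}\label{eqdistribution}
\big|\{|\Td(F,G)|>C\sqrt s\,t^{1/r}\}\big|\leq2m(t).
\end{equation}
It remains to integrate in $t$ and to note that $\int_0^\infty m(t)\,dt=4$.
\end{proof}

Theorem \ref{thmbdg}, Doob's inequality, and \eqref{eqsquare} show, first for $q\leq p$ and then by \eqref{eqsym} in general, that
\begin{equation}\label{eqcrude}
A(p,q)\lesssim p'q'\sqrt{pq},\qquad1<p,q<\infty.
\end{equation}
This is the upper bound in Theorem \ref{thmmain}(a) when $p,q\geq2$ and when $p,q\leq6$.

\section{The remaining corner of the range}\label{seccorner}

By \eqref{eqsym} it remains to prove that, for $p\geq6$ and $q<2$,
\begin{equation}\label{eqcorner}
A(p,q)\lesssim\sqrt{pq'}\ \text{ if }q'\leq p,\qquad A(p,q)\lesssim q'\ \text{ if }q'>p.
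\end{equation}
The adjoint of $G\mapsto\Td(F,G)$ sends $H$ to $\sum_k\Delta_k^{(2)}(H\,\mathbb{E}_k^{(1)}F)$. The square function of this sum is
$$ \cS(F,H):=\Big(\sum_k\big|\Delta_k^{(2)}(H\,\mathbb{E}_k^{(1)}F)\big|^2\Big)^{1/2}. $$
We define $\cS_\cT$ by restricting the terms, as we did for $T_\cT$. The next proof adapts the telescoping argument of \cite{K} to the measure $\PP$.

\begin{lemma}[Adjoint tree estimate]\label{lemadjoint}
Let $\cT$ be a tree with root $Q_0$. If $\int_QF^2\leq|Q|$ for all $Q\in\cT$ and $|H|\leq1$, then $\|\cS_\cT(F,H)\|_s\lesssim\sqrt s\,|Q_0|^{1/s}$ for all $s\geq1$.
\end{lemma}

\begin{proof}
We pass to $\Omega$ with the constant signal. By \eqref{eqtest} it suffices to show $\E\,\cS_\cT^2\lesssim n$ for every $\PP$. Let $\tau$ be the generation of the leaf containing $(x,y)$. It is a stopping time for $\cH_k=\sigma(x_{<k},y_{<k})$. Put $\cH_k^+:=\sigma(x_{<k},y_{\leq k})$.

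Let $\langle\cdot,\cdot\rangle_k$ and $|\cdot|_k$ be the inner product and the norm given by the uniform probability measure on $\{y':y'_{<k}=y_{<k}\}$. We also write $|\cdot|_k$ for the norm on the tensor square of this space. Regard $H_x:=H(x,\cdot)$, $X_k:=\mathbb{E}_k^{(1)}F(x,\cdot)$, and $f_k$ as functions of $y'$. The last two depend only on $x_{<k}$.

Put $v_k:=\langle H_x,X_k\rangle_k$. Then $|v_k|\leq|X_k|_k\leq1$ for $k<\tau$, and $|v_\tau|\leq2$. For $k<\tau$ write $\langle H_x,X_k\rangle_{k+1}=v_k+e_ky_k$ with $\cG_k$-measurable $e_k$, and put $e_k:=0$ for $k\geq\tau$. Thus $\E\,\cS_\cT^2=\|e\|^2$. Since $X_{k+1}=X_k+x_kf_k$, for $k<\tau$ we have
$$ v_{k+1}^2\geq v_k^2+e_k^2+2v_ke_ky_k+2x_k\langle H_x,X_k\rangle_{k+1}\langle H_x,f_k\rangle_{k+1}. $$
Let $L_k:=\E[x_k\,H_x\otimes H_x\mid\cH_k^+]$. We sum over $k<\tau$, take expectations, and use $|\cdot|_{k+1}\leq\sqrt2\,|\cdot|_k$ for $X_k$ and $f_k$. This gives
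$$ \|e\|^2\leq4+2\|e\|\|\gamma\|+4\,\E\sum_{k<\tau}|L_k|_{k+1}|f_k|_k. $$
As $\|\gamma\|^2\leq2n$, it is enough to prove
\begin{equation}\label{eqtwo}
\E\sum_{k<\tau}|f_k|_k^2\lesssim n,\qquad\E\sum_k|L_k|_{k+1}^2\lesssim n.
\end{equation}

The number $|f_k|_k^2$ is the mean of $|\Delta_k^{(1)}F|^2$ over the current square. By orthogonality and the hypothesis on $F$, these numbers, indexed by $\cT$, make the supremum in \eqref{eqgarsia} at most $1$. Hence $\int\exp(c\sum_{k<\tau}|f_k|_k^2)\,d\U\leq2$, and \eqref{eqgibbs} gives the first bound in \eqref{eqtwo}.

For the second, let $K_k$ and $K_k^+$ be the conditional expectations of $H_x\otimes H_x$ given $\cH_k$ and $\cH_k^+$. They are bounded by $1$, and
$$ L_k=\E[\alpha_k\mid\cH_k^+]\,K_k^++\E[x_k(K_{k+1}-K_k^+)\mid\cH_k^+]. $$
The first term is acceptable by Lemma \ref{lemdrift}. For the second term we have
\begin{equation}\label{eqorth}
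\E|K_{k+1}-K_k^+|_{k+1}^2=\E|K_{k+1}|_{k+1}^2-\E|K_k^+|_{k+1}^2.
\end{equation}
Let $x'$ be a conditionally independent copy of $x$ given $\cH_k^+$. Write $\langle H_x,H_{x'}\rangle_{k+1}=a+by_k$, where $a=\langle H_x,H_{x'}\rangle_k\in[-1,1]$ and $b$ are functions of $(x,x',y_{<k})$. With $\theta_k:=\E[y_k\mid x,x',y_{<k}]$ we obtain
$$ \E|K_k^+|_{k+1}^2=\E(a^2+b^2+2ab\theta_k)\geq\E|K_k^+|_k^2-\E\theta_k^2\geq\E|K_k|_k^2-\E\theta_k^2. $$
Conditional independence gives $\cI(y_k;x,x'\mid\cH_k)\leq2\,\cI(y_k;x\mid\cH_k)$, so
$$ \tfrac12\E\theta_k^2\leq\log2-\Ent(y_k\mid x,x',y_{<k})\leq2\big(\log2-\Ent(y_k\mid x,y_{<k})\big)\leq2\,\E\gamma_k^2. $$
Therefore the sum of \eqref{eqorth} over $k$ is at most $1+4\|\gamma\|^2\lesssim n$. This proves \eqref{eqtwo}.
\end{proof}

Let $p\geq3$ and $|H|\leq1$. Let $\Omega_a$ be the union of the dyadic squares on which the mean of $F^2$ exceeds $4^a$. Let $\cS_a$ be the part of $\cS(F,H)$ coming from the squares $Q$ with $4^a<\sup_{Q'\supseteq Q}|Q'|^{-1}\int_{Q'}F^2\leq4^{a+1}$. These squares form trees with disjoint roots in $\Omega_a$, so Lemma \ref{lemadjoint} gives $\|\cS_a\|_{2p}\lesssim\sqrt p\,2^a|\Omega_a|^{1/(2p)}$. By the inequalities of Minkowski and Cauchy--Schwarz,
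\begin{align*}
\|\cS(F,H)\|_p&\leq\sum_{d\geq0}\Big(\sum_a\int_{\Omega_{a+d}\setminus\Omega_{a+d+1}}\cS_a^p\Big)^{1/p}\\
&\lesssim\sqrt p\sum_{d\geq0}\Big(\sum_a2^{ap}|\Omega_a|^{1/2}|\Omega_{a+d}|^{1/2}\Big)^{1/p}\\
&\leq\sqrt p\sum_{d\geq0}2^{-d/2}\Big(\sum_a2^{ap}|\Omega_a|\Big)^{1/p}\lesssim\sqrt p\,\|F\|_p.
\end{align*}
The last step is Doob's inequality in $\mathrm{L}^{p/2}$.

Thus for fixed $F$ the linear map $H\mapsto(\Delta_k^{(2)}(H\,\mathbb{E}_k^{(1)}F))_k$ has norm $\lesssim\sqrt p\,\|F\|_p$ from $\mathrm{L}^\infty$ to $\mathrm{L}^p(\ell^2)$. By duality and \eqref{eqcrude} with $q=2$, the same bound holds from $\mathrm{L}^{2p/(p-2)}$ to $\mathrm{L}^2(\ell^2)$. By the Riesz--Thorin theorem it holds from $\mathrm{L}^{r'}$ to $\mathrm{L}^{q'}(\ell^2)$ whenever $2\leq q'\leq p$. The second inequality in \eqref{eqsquare} now gives the first half of \eqref{eqcorner}, in fact for all $p\geq3$. In particular,
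\begin{equation}\label{eqdiag}
A(t,t')\lesssim t,\qquad t\geq3.
\end{equation}

Finally let $q'>p\geq6$, so that $\frac12<r<1$. We use Bernicot's decomposition \cite{B} at the widely spaced heights $\mu_b:=2^{bp}$, $b\in\mathbb{Z}$. We may assume that $G\geq0$. Let $E_b:=\{M^{(2)}G>\mu_b\}$. Let $G^b$ be obtained from $G$ by averaging over the maximal dyadic intervals, in each vertical fiber, on which the mean of $G$ exceeds $\mu_b$. Put $G_b:=G^{b+1}-G^b$, so that $G=\sum_bG_b$ in $\mathrm{L}^q$.

The function $G_b$ is supported on the intervals of level $b$ and has mean zero on each of them. Hence $\Td(\,\cdot\,,G_b)$ is supported in $E_b$. Also $\|G_b\|_1\leq4\mu_b|E_b|$ and $\|G_b\|_\infty\leq2^{p+1}\mu_b$, so
$$ \|G_b\|_{t'}\lesssim\mu_b|E_b|^{1/t'}\quad\text{for }t\in\{p/2,2p\}. $$
Put $\nu_b:=2^{bq}$, and note that $(\mu_b\nu_b)^r=\mu_b^q=\nu_b^p$. For these two values of $t$ and any $\tilde F$, H\"older's inequality and \eqref{eqdiag} give
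$$ \|\Td(\tilde F,G_b)\|_r^r\lesssim p^r\mu_b^q\,|E_b|^{1-r/t}\|\tilde F/\nu_b\|_t^r\leq p^r\big(\mu_b^q|E_b|+\nu_b^p\|\tilde F/\nu_b\|_t^t\big). $$
We apply this to $F\one_{\{|F|>\nu_b\}}$ with $t=p/2$ and to $F\one_{\{|F|\leq\nu_b\}}$ with $t=2p$, and sum in $b$. The terms involving $F$ form geometric series with total $\lesssim\|F\|_p^p$. For the others,
$$ \sum_b\mu_b^q|E_b|\leq2\sum_b\mu_b^{q-1}\int_{\{G>\mu_b/2\}}G\lesssim\frac{\|G\|_q^q}{1-2^{-p(q-1)}}\lesssim\frac{q'}p\|G\|_q^q. $$
So $\|\Td(F,G)\|_r\lesssim p$ when $\|F\|_p=1$ and $\|G\|_q^q=p/q'$. Hence $A(p,q)\lesssim p\,(q'/p)^{1/q}\leq q'$, and \eqref{eqcorner} is proved.

\section{Passing to the continuous operators}\label{seccont}

Let $2\leq p,q<\infty$. We may assume that only finitely many $c_k$ are nonzero. For these exponents Theorem \ref{thmbdg} extends by density to all $F\in\mathrm{L}^p$ and $G\in\mathrm{L}^q$. As in \cite{K}, we compare convolutions with averages. We need the theorem of Jones, Seeger, and Wright \cite{JSW} only in $\mathrm{L}^2$: if $\theta$ satisfies \eqref{eqdecay}, then
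\begin{equation}\label{eqjsw}
\sum_k\big\|\mathrm{P}_{\theta_k}f-({\textstyle\int\theta})\,\mathbb{E}_kf\big\|_2^2\lesssim\|f\|_2^2.
\end{equation}
It is usually stated for $\int\theta=1$, and the general case follows by linearity.

For each dyadic interval $I$ let $a_I(f)$ be a supremum of absolute values of linear functionals. Call the family \emph{$\kappa$-admissible} if, for all $f$ and $I_0$,
$$ \sum_I|I|\,a_I(f)^2\leq\kappa^2\|f\|_2^2,\qquad\sum_{I\subseteq I_0}|I|\,a_I(f)^2\leq\kappa^2|I_0|\,\|f\|_\infty^2. $$

\begin{lemma}\label{lemadmissible}
A $\kappa$-admissible family satisfies
$$ \Big\|\Big(\sum_Ia_I(f)^2\one_I\Big)^{1/2}\Big\|_p\lesssim\kappa\sqrt p\,\|f\|_p,\qquad2\leq p<\infty. $$
If $\theta$ satisfies \eqref{eqdecay}, then the family
$$ a_I^\theta(f):=\sup_I\big|\mathrm{P}_{\theta_k}f-({\textstyle\int\theta})\,\mathbb{E}_kf\big|,\qquad|I|=2^{-k}, $$
is $C$-admissible.
\end{lemma}

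\begin{proof}
The sublinear operator $f\mapsto\sup_{I_0}\one_{I_0}(|I_0|^{-1}\sum_{I\subseteq I_0}|I|a_I(f)^2)^{1/2}$ has weak type $(2,2)$ and is bounded on $\mathrm{L}^\infty$, in both cases with constant $\kappa$. Its norm on $\mathrm{L}^p$ is therefore $\lesssim\kappa$ for $p\geq3$. Now \eqref{eqgarsia} with $s=p/2$ proves the first claim for $p\geq3$. Linearization and interpolation with $p=2$ give the remaining exponents.

For any $x\in I$,
$$ a_I^\theta(f)\leq\big|\mathrm{P}_{\theta_k}f(x)-({\textstyle\int\theta})\,\mathbb{E}_kf(x)\big|+\frac1{|I|}\int_I|\mathrm{P}_{(\theta')_k}f|. $$
The Fourier transform of $\theta'$ is $O(|\xi|)$, and it lies in $\mathrm{L}^2$ together with its derivative. Hence $\sum_k|\widehat{\theta'}(2^{-k}\xi)|^2\lesssim1$. The $\mathrm{L}^2$ condition follows from \eqref{eqjsw} and Plancherel's theorem. For the $\mathrm{L}^\infty$ condition, apply the $\mathrm{L}^2$ condition to $f\one_{3I_0}$, and note that $a_I^\theta(f\one_{\mathbb{R}\setminus3I_0})\lesssim(|I|/|I_0|)^2\|f\|_\infty$ for $I\subseteq I_0$.
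\end{proof}

By the Cauchy--Schwarz inequality in $k$ and Lemma \ref{lemadmissible}, replacing $\mathrm{P}_{\varphi_k}^{(1)}$ by $(\int\varphi)\,\mathbb{E}_k^{(1)}$ changes $\Tc$ by an operator of norm $\lesssim\sqrt{pq}$. Next,
$$ \sum_kc_k(\mathbb{E}_k^{(1)}F)(\mathrm{P}_{\psi_k}^{(2)}G)=\sum_{d\in\mathbb{Z}}\sum_k(\mathbb{E}_k^{(1)}F)(\Delta_{k+d}^{(2)}G_d), $$
where $G_d:=\sum_kc_k\Delta_{k+d}^{(2)}\mathrm{P}_{\psi_k}^{(2)}G$. We claim that
\begin{equation}\label{eqGd}
\|S^{(2)}G_d\|_q\lesssim2^{-|d|/2}\sqrt q\,\|G\|_q.
\end{equation}
Both $\psi'$ and the decaying primitive $\vartheta$ of $\psi$ are convolutions of $\psi$ with fixed Schwartz functions. They satisfy \eqref{eqdecay} and have integral zero. If $d\geq0$, then $|\Delta_{k+d}\mathrm{P}_{\psi_k}g|\leq2^{-d}a_I^{\psi'}(g)$ on each dyadic interval $I$ of length $2^{-k}$. If $d<0$, we use $\mathrm{P}_{\psi_k}g=2^{-k}(\mathrm{P}_{\vartheta_k}g)'$. On a dyadic interval $I'$ of length $2^{-k-d}$ this gives
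$$ |\Delta_{k+d}\mathrm{P}_{\psi_k}g|\leq a_{I'}(g):=2^{d+2}\max_{I\subseteq I',\ |I|=2^{-k}}a_I^\vartheta(g). $$
Since $|I'|a_{I'}(g)^2\lesssim2^d\sum|I|a_I^\vartheta(g)^2$, with the sum over the same intervals $I$, the family $(a_{I'})$ is $C2^{d/2}$-admissible. In both cases Lemma \ref{lemadmissible} yields \eqref{eqGd}.

We apply the shifted form of Theorem \ref{thmbdg} to $(F,G_d)$ and sum in $d$, as we may because $r\geq1$. The norm of $\Tc$ is thus $\lesssim\sqrt{pq}+\sqrt{q(p+q)}\lesssim\sqrt{pq}+q$.

For $T_K$ we use the standard cone decomposition. Take a smooth $\chi$ with $\chi(\xi)=1$ for $|\xi|\leq0.6$ and $\chi(\xi)=0$ for $|\xi|\geq0.9$, and put $\varrho(\xi):=\chi(\xi/2)-\chi(\xi)$. Away from the origin,
$$ 1=\sum_k\chi(2^{-k}\xi)\varrho(2^{-k}\eta)+\sum_k\varrho(2^{-k}\xi)\chi(2^{-k-1}\eta). $$
Multiply by $\hat K$, expand each piece in a Fourier series at its own scale, and insert slightly larger cutoffs. The coefficient with index $l\in\mathbb{Z}^2$ is $O((1+|l|)^{-10})$, uniformly in $k$. The corresponding translations of $\varphi$ and $\psi$ increase the product of their constants in \eqref{eqdecay} by $O((1+|l|)^6)$. So $T_K$ is an absolutely convergent combination of operators $\Tc$ and of their reflections, in which the two functions and the two variables are interchanged. Its norm is therefore $\lesssim p+q$.

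\section{Examples for the lower bounds}\label{secexamples}

By \eqref{eqsym} we may assume that $q\leq p$. We begin with a variant of the counterexample in \cite{K}. Let $m:=\lceil p\rceil$. Let $g$ be supported in $[0,1)$, have mean zero, and be constant on dyadic intervals of length $2^{-m}$. Put $\epsilon_k:=\operatorname{sgn}\Delta_kg$ and
\begin{align*}
F(x,y)&:=\sum_{k=0}^{m-1}\one_{[2^{-k-1},2^{-k})}(x)\,\big(2\epsilon_k(y)-\epsilon_{k+1}(y)\big),\\
G(x,y)&:=\one_{[0,2^{-m})}(x)\,g(y).
\end{align*}
Then $\|F\|_p\leq3$, and $\mathbb{E}_k^{(1)}F(x,y)=\epsilon_k(y)$ for $0\leq x<2^{-m}$ and $0\leq k<m$. Since $2^{-m/p}\geq\frac14$,
\begin{equation}\label{eqlower}
A(p,q)\gtrsim\Big\|\sum_k|\Delta_kg|\Big\|_r\Big/\|g\|_q.
\end{equation}
Below, $y_0,y_1,\ldots$ are the Rademacher functions on $[0,1)$.

\smallskip
\emph{The bound $A(p,q)\gtrsim\sqrt{pq}$ for $2\leq q\leq p$.} Let $L:=\lceil2\sqrt{p/q}\,\rceil$, let $W_k$ be the walk $y_0+\cdots+y_{k-1}$ stopped at $\pm L$, and let $g:=W_m/L$. Then $|g|\leq1$. The process $\cos(\frac{\pi W_k}{2L})\cos(\frac\pi{2L})^{-k}$ is a martingale. Hence the walk is still running at time $m$ with probability at least $\cos(\frac\pi{2L})^m\geq e^{-Cq}$. On that event $\sum_k|\Delta_kg|=m/L\sim\sqrt{pq}$. As $r\geq q/2$, the bound follows from \eqref{eqlower}.

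\smallskip
\emph{The bound $A(p,q)\gtrsim\sqrt{pq'}$ for $2\leq q'\leq p$.} Let $\theta:=\frac12\sqrt{q'/m}\leq\frac12$ and $g:=\prod_{k<m}(1+\theta y_k)-1$ on $[0,1)$. Then
$$ \int_0^1(1+g)^q\leq\big(1+C(q-1)\theta^2\big)^m\lesssim1, $$
while $\sum_k\|\Delta_kg\|_1=m\theta\sim\sqrt{pq'}$. Since $r\geq1$, \eqref{eqlower} applies again.

\smallskip
\emph{The bound $A(p,q)\gtrsim p'q'$ for $q\leq2$.} Now let $m$ be large, $\xi:=\pm2^{1/p}$, $\eta:=2^{1/q}$, and $I_j:=[2^{-j-1},2^{-j})$. Put $f:=\sum_{j=0}^{m-1}\xi^j\one_{I_j}$ and $g:=\sum_{j=0}^{m-1}\eta^j\one_{I_j}$. On the unit square define $F(x,y):=f(x\oplus y)$ and $G(x,y):=g(x\oplus y)$, where $\oplus$ is addition of binary digits modulo $2$, and extend by zero. Then $\|F\|_p\|G\|_q=(m/2)^{1/r}$. On the unit square, $\Td(F,G)$ is the value of $\sum_k(\mathbb{E}_kf)(\Delta_kg)$ at $x\oplus y$.

For $0\leq k\leq m$ the mean of $f$ on $[0,2^{-k})$ is $\xi^k(1-(\xi/2)^{m-k})/(2-\xi)$, and similarly for $g$. On $I_j$ the difference $\Delta_kg$ takes its left-half value for $k<j$, the opposite value for $k=j$, and vanishes for $k>j$. The terms with $k<0$ have a sum bounded independently of $m$. So for fixed $p,q$, as $\min(j,m-j)\to\infty$, we have on $I_j$
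$$ \sum_k(\mathbb{E}_kf)(\Delta_kg)=(\xi\eta)^j\bigg(\frac{\eta-1}{(2-\xi)(2-\eta)}\Big(\frac1{\xi\eta-1}-1\Big)+o(1)\bigg). $$
Letting $m\to\infty$, we conclude that
$$ A(p,q)\geq\bigg|\frac{(\eta-1)(2-\xi\eta)}{(2-\xi)(2-\eta)(\xi\eta-1)}\bigg|. $$
If $q\leq p\leq\frac32$, the choice $\xi>0$ gives $A(p,q)\gtrsim p'q'$. If $p>\frac32$, the choice $\xi<0$ gives $A(p,q)\gtrsim q'\sim p'q'$.

When $q\leq2$ and $p\leq q'$ we have $\sqrt{pp'qq'}\lesssim p'q'$. The three bounds therefore cover all cases, and Theorem \ref{thmmain}(a) is proved.

\smallskip
\emph{The continuous case.} Take $\hat K(\xi,\eta):=-i(\xi+\eta)/|(\xi,\eta)|$, and test $T_K$ on $\chi(x/R)a(y)$ and $\chi(x/R)g(y)$, where $\chi,a,g$ are Schwartz functions. After rescaling $x$ by $R$, the output tends pointwise to $\chi(x)^2a(y)\,\mathrm{H}g(y)$ as $R\to\infty$, where $\mathrm{H}$ is the Hilbert transform. We use Fatou's lemma, let $\chi$ approach an indicator, and optimize in $a$. The norm of $T_K$ is thus at least $\|\mathrm{H}\|_{\mathrm{L}^q\to\mathrm{L}^q}=\cot\frac\pi{2q}\sim q$; see \cite{P}. By symmetry it is also $\gtrsim p$. This completes the proof of Theorem \ref{thmmain}(b).

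\section{Final remarks}

Inequality \eqref{eqdistribution} does not depend on the normalization of $\Phi$ and $\Psi$, and $t\,m(t)\leq2\|\Phi\|_{p,\infty}^p+2\|\Psi\|_{q,\infty}^q$. So Theorem \ref{thmbdg} also holds with weak norms on both sides. Since $M$ and $S$ have weak type $(1,1)$, this recovers the weak bounds of \cite{K} for $\Td$ at $p=1$ and $q=1$.

The exponential in Theorem \ref{thmmain}(c) has the optimal order for $\Td$. An example in \cite{K} has $|F|,|G|\leq\one_{[0,1)^2}$ and $|\Td(F,G)|\sim m$ on a set of area $2^{-4m}$.

Our results for the continuous operators are less complete than those for $\Td$. The last example in Section \ref{secexamples}, applied with $c_k=1$, $\int\varphi=1$, and $\sum_k\hat\psi(2^{-k}\eta)=-i\operatorname{sgn}\eta$, shows that the bound for $\Tc$ is optimal when $2\leq p\leq q$. We have not proved its optimality when $p/q$ is large. For $\min(p,q)<2$ the operators $\Tc$ and $T_K$ are bounded by \cite{K}, and we have not determined the order of their norms there.

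\end{document}
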